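\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathscr H}
\newcommand{\DM}{\mathcal{DM}^\infty}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\res}{\mathbin{\llcorner}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Vanishing Viscosity on Rough Open Sets]{Existence and Failure of the Vanishing Viscosity Limit\\ for Conservation Laws on Rough Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find sharp conditions under which the viscous approximations of the Dirichlet problem for $\partial_tu+\dv f(u)=0$ converge on a rough open set $\Omega\subset\R^n$, $n\ge2$. For a nonconstant analytic flux, they converge on every bounded open set with
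\[
\HH^{n-1}(\partial\Omega\setminus\Omega^0)<\infty
\]
\emph{if and only if} the curve $f$ lies in no affine hyperplane. Here $\Omega^0$ is the set of points at which $\Omega$ has density zero. For such fluxes, convergence also holds when $\partial\Omega$ has $\sigma$-finite $\HH^{n-1}$ measure. It fails immediately beyond this size: for \emph{every} nonconstant flux and every gauge $\mathfrak h(r)=o(r^{n-1})$, there are a bounded domain with $\HH^{\mathfrak h}(\partial\Omega)=0$ and smooth data for which the viscous solutions have no limit, even weakly. For genuinely nonlinear fluxes and under the displayed condition, we identify the limit as the unique entropy solution that obeys the Bardos--le Roux--N\'ed\'elec condition on each side of the rectifiable part of the boundary. A crack of finite measure is removable exactly when it is purely unrectifiable.
\end{abstract}
\maketitle

\section{Introduction}

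The subject of this paper is the limit $\ve\to0$ in the Dirichlet problem
\begin{equation}\label{visc}
\begin{cases}
\partial_tu^\ve+\dv f(u^\ve)=\ve\Delta u^\ve\qquad\text{in }Q:=(0,T)\times\Omega,\\
u^\ve(0)=u_0,\qquad u^\ve-g\in L^2(0,T;H^1_0(\Omega)),
\end{cases}
\end{equation}
on a bounded open set $\Omega\subset\R^n$, $n\ge2$, which may have cracks and an irregular boundary. Throughout, $f\in C^3(\R;\R^n)$, $u_0\in L^\infty(\Omega)$, and $g$ is a bounded $H^1$ function. Problem \eqref{visc} has a unique bounded solution on every such set. We ask when these solutions converge, and which part of $\partial\Omega$ the limit feels.

Two conditions govern the answer. The first is
\begin{equation}\label{star}
\HH^{n-1}(\partial\Omega\setminus\Omega^0)<\infty,
\end{equation}
where $\Omega^0$ is the set of points at which $\Omega$ has density zero. Chen--Li--Torres \cite{CLT} showed that \eqref{star} characterizes the sets that can be approximated from inside with bounded perimeter, and that it yields a Gauss--Green formula up to the boundary for bounded divergence-measure fields. The second is the nondegeneracy of the flux:
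\begin{equation}\label{nd}
|\{v\in\R:\ \xi\cdot f'(v)=0\}|=0\qquad\text{for every }\xi\in\R^n\setminus\{0\}.
\end{equation}
For time-independent $g$, our results are the following.
\begin{enumerate}
\item[(i)] If \eqref{star} and \eqref{nd} hold, then $u^\ve$ converges in $C([0,T];L^1(\Omega))$. When $g\in H^1(\R^n)$, condition \eqref{star} may be replaced by the $\sigma$-finiteness of $\HH^{n-1}$ on $\partial\Omega$ (Theorem \ref{conv}).
\item[(ii)] If some component $\xi\cdot f$, $\xi\ne0$, is constant on an interval on which $f$ is not, then convergence fails on a domain with $\HH^{n-1}(\partial\Omega)<\infty$ (Theorem \ref{degenerate}). This includes transport with a constant nonzero velocity.
\item[(iii)] For every nonconstant $f$ and every gauge $\mathfrak h(r)=o(r^{n-1})$, convergence fails on a domain with $\HH^{\mathfrak h}(\partial\Omega)=0$ (Theorem \ref{every}). This includes the multidimensional Burgers equation.
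\end{enumerate}
Thus (i) and (ii) classify the analytic fluxes completely (Corollary \ref{analytic}), while (i) and (iii) locate the threshold on the scale of Hausdorff measures. In (ii) and (iii) the initial datum is constant, the boundary datum is smooth, and not even a weak limit exists.

Under \eqref{star} and the usual space-time form of genuine nonlinearity, we also allow $g$ to depend on time and describe the limit (Theorem \ref{wp}). It is the unique entropy solution whose one-sided traces satisfy the Bardos--le Roux--N\'ed\'elec condition on the rectifiable part of $\partial\Omega\setminus\Omega^0$. The two faces of a crack may carry different data. No condition is imposed on the purely unrectifiable part. That part disappears in the limit, although it has positive capacity whenever it has positive $\HH^{n-1}$ measure.

For the Cauchy problem, convergence of the viscous approximations for every smooth flux is due to Kruzhkov \cite{Kr}. On smooth bounded domains it was proved by Bardos--le Roux--N\'ed\'elec \cite{BLN} for $BV$ solutions and by Otto \cite{Ot} for bounded solutions, again with no nonlinearity assumption. Chen--Frid \cite{CF} introduced divergence-measure fields into the subject and treated Lipschitz deformable boundaries; see also Carrillo \cite{Ca} and Vovelle \cite{Vo}. Strong boundary traces were obtained by Vasseur \cite{Va} and Panov \cite{Pa1}. In these works the domain lies locally on one side of a Lipschitz graph. For linear equations with irregular velocity fields, boundary problems are studied in \cite{CDIN}, and vanishing diffusivity is known not to select a limit in general \cite{CCS}. In our examples the equation has constant coefficients, and only the domain is irregular.

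The convergence proof combines \cite{CLT} with the structure theorem of De Lellis--Otto--Westdickenberg \cite{DOW}. The former shows that the zero extension of an entropy solution has finite entropy production. The latter then implies that no entropy flux is emitted from the unrectifiable part of the boundary. On the rectifiable part we adapt Otto's boundary layer function to a $C^1$ wall with holes.

The counterexamples rest on obstacles that stop all characteristics of a given direction but are almost transparent at one chosen viscosity. They come from a polar set for the heat equation (cf.\ \cite{TW}) that meets every line parallel to the time axis. For a nondegenerate flux this works only at a very small amplitude. To reach amplitude one, we use Besicovitch's Venetian blinds (see \cite{Fa}) to lower the solution at almost no cost, and then stack many layers.

The paper proceeds as follows. In \S2 we collect the known results that are used. In \S3 we compute entropy fluxes on rough boundaries, and in \S4 we prove the convergence theorems. The counterexamples are constructed in \S5 and \S6. In \S7 we characterize the removable cracks and list some remaining questions.

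\section{Notation and Known Results}

We write $a\vee b=\max\{a,b\}$, $a\wedge b=\min\{a,b\}$, and $|E|$ for Lebesgue measure. For an open set $D\subset\R^N$, the space $\DM(D)$ consists of the bounded fields whose divergence is a finite measure. A tilde denotes extension by zero outside $D$. By \cite{CF}, the divergence of such a field vanishes on $\HH^{N-1}$-null sets, and $\DM$ is stable under multiplication by bounded $BV$ functions.

\begin{theorem}[Chen--Li--Torres \cite{CLT}]\label{clt}
Let $D\subset\R^N$ be bounded and open, with $\HH^{N-1}(\partial D\setminus D^0)<\infty$.
\begin{enumerate}
\item[\rm(i)] There are smooth sets $E_j\Subset D$ with $|D\setminus E_j|\to0$ and uniformly bounded perimeters.
\item[\rm(ii)] If $F\in\DM(D)$, then $\tilde F\in\DM(\R^N)$, and $\dv\tilde F$ is concentrated on $D\cup(\partial D\setminus D^0)$.
\item[\rm(iii)] If $g\in BV(D)\cap L^\infty(D)$, then $\tilde g\in BV(\R^N)$.
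\end{enumerate}
\end{theorem}

A Borel set $\Sigma$ of finite $\HH^{N-1}$ measure splits, up to null sets, into a rectifiable part $\Sigma_{\rm r}$ and a purely unrectifiable part $\Sigma_{\rm u}$. The first is covered by countably many $C^1$ hypersurfaces, and the second meets each such hypersurface in a null set. We use the density theorems of \cite[\S2.9]{AFP}. In particular, for a Radon measure $\mu\ge0$,
\begin{equation}\label{dens}
\begin{aligned}
&\mu(B_r(y))=O(r^{N-1})&&\text{for $\HH^{N-1}$-a.e. }y,\\
&\mu(B_r(y))=o(r^{N-1})&&\text{for $\HH^{N-1}$-a.e. $y\in E$, if $\mu(E)=0$.}
\end{aligned}
\end{equation}
The \emph{trace} $u_\nu(y)$ of a function $u$ on the side of a unit vector $\nu$ is the number, if there is one, such that $u(y+r\,\cdot)\to u_\nu(y)$ in $L^1(B_1\cap\{z:z\cdot\nu>0\})$ as $r\to0$.

\begin{definition}
A map $A\in C^3(\R;\R^N)$ is nondegenerate if $|\{v:\xi\cdot A'(v)=0\}|=0$ for every $\xi\ne0$. A function $u\in L^\infty(\R^N)$ is a quasi-solution if $\dv q(u)$ is a locally finite measure whenever $q'=\eta'A'$ with $\eta$ convex.
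\end{definition}

The equation $\dv A(u)=0$ is not part of this definition, so measure sources are allowed; see also \cite[\S2.1]{Ma}.

\begin{theorem}[De Lellis--Otto--Westdickenberg \cite{DOW}]\label{dow}
Let $A$ be nondegenerate and $u$ a quasi-solution. There is a countably $\HH^{N-1}$-rectifiable set $J$ such that $u$ has vanishing mean oscillation at every point outside $J$, and has traces on both sides of $J$ at $\HH^{N-1}$-a.e.\ point of $J$.
\end{theorem}

We denote the one-sided Kruzhkov flux by
\[
\Phi(a,b):=A(a)-A(a\wedge b).
\]

\begin{theorem}[Panov \cite{Pa2}; cf.\ \cite{LPT}]\label{compact}
Let $A$ be nondegenerate and $u_j$ bounded in $L^\infty(D)$. Suppose that, for some $p>1$ and every $k\in\R$, the sequence $\dv\Phi(u_j,k)$ is precompact in $W^{-1,p}_{\rm loc}(D)$. Then $u_j$ is precompact in $L^1_{\rm loc}(D)$.
\end{theorem}

Consider bounded functions that satisfy, for a Radon measure $\mu_u\ge0$,
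\begin{equation}\label{ent}
\dv\Phi(u,k)\le\mu_u,\qquad\dv\Phi(k,u)\le\mu_u\qquad\text{for all }k\in\R.
\end{equation}
On a bounded interval, the flux $q$ of a convex entropy is the sum of a constant, a multiple of $A$, and a positive superposition of the $\Phi(\cdot,k)$. Hence \eqref{ent} implies $\dv q(u)\le C_q\mu_u$. Moreover, doubling the variables \cite{Kr,BP} gives, for two such functions,
\begin{equation}\label{kato}
\dv\Phi(u,w)\le\mu_u+\mu_w.
\end{equation}

\section{Entropy Fluxes on Rough Boundaries}

In this section $A$ is nondegenerate. We show that the flux through a set of finite $\HH^{N-1}$ measure is determined by the traces on its rectifiable part. The first lemma is a form of the trace theorems of \cite{Va,Pa1}.

\begin{lemma}\label{trace}
A quasi-solution has traces on both sides of any $C^1$ hypersurface $\Gamma$, at $\HH^{N-1}$-a.e.\ point of $\Gamma$.
\end{lemma}

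\begin{proof}
We may assume that $\Gamma$ is an entire graph. Let $E$ be one of its sides and let $M>\|u\|_\infty+1$. By the product rule, $u^\sharp=u1_E+M1_{\R^N\setminus E}$ is a quasi-solution. It fails to have vanishing mean oscillation at each point of $\Gamma$. By Theorem \ref{dow}, at a.e.\ point of $\Gamma$ its blow-ups converge to a function that is constant on each of two complementary half-spaces. The choice of $M$ forces these half-spaces to be the two sides of the tangent plane.
\end{proof}

\begin{proposition}\label{flux}
Let $u,w$ be quasi-solutions such that the divergence of $F=\Phi(u,w)$ is a locally finite measure. If $\Sigma$ is a Borel set with $\HH^{N-1}(\Sigma)<\infty$, and $\nu$ is a unit normal to $\Sigma_{\rm r}$, then
\begin{equation}\label{fluxf}
\dv F\res\Sigma=\big(\Phi(u_\nu,w_\nu)\cdot\nu+\Phi(u_{-\nu},w_{-\nu})\cdot(-\nu)\big)\,\HH^{N-1}\res\Sigma_{\rm r}.
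\end{equation}
\end{proposition}

\begin{proof}
Write $\dv F\res\Sigma=b\,\HH^{N-1}\res\Sigma$. Fix $0\le\varphi\in C_c^1(B_2)$ with $\varphi=1$ on $B_1$, and put $\varphi_r=\varphi((\cdot-y)/r)$. By \eqref{dens} and Lebesgue differentiation, for a.e.\ $y\in\Sigma$,
\begin{equation}\label{blow}
-r^{1-N}\int F\cdot\nabla\varphi_r=b(y)\,r^{1-N}\int_\Sigma\varphi_r\,d\HH^{N-1}+o(1).
\end{equation}
At a.e.\ $y\in\Sigma_{\rm u}$, both $u$ and $w$ have vanishing mean oscillation. So does $F$, since $\Phi$ is locally Lipschitz, and therefore the left side tends to zero. As $\Sigma$ has positive upper density at a.e.\ one of its points, $b=0$ a.e.\ on $\Sigma_{\rm u}$. At a.e.\ $y\in\Sigma_{\rm r}$, the set $\Sigma$ has the approximate tangent plane $\nu^\perp$, and the traces exist by Lemma \ref{trace}. Letting $r\to0$ in \eqref{blow} gives \eqref{fluxf}.
\end{proof}

\begin{lemma}\label{extend}
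Let $D$ be as in Theorem {\rm\ref{clt}}. A bounded field with $\dv F\le C$ in $D$ belongs to $\DM(D)$. Consequently, if $u$ satisfies \eqref{ent} in $D$ with $\mu_u$ a multiple of Lebesgue measure, then $\tilde u$ is a quasi-solution.
\end{lemma}

\begin{proof}
Given a compact subset of $D$, choose $\chi\in C_c^1(D;[0,1])$ equal to one on it. Let $e_j\in C_c^\infty(D;[0,1])$ be mollifications of $1_{E_j}$ with $e_j\to1$ in $L^1(D)$, and put $\varphi_j=1-(1-\chi)(1-e_j)$. Then $\limsup_j\int|\nabla\varphi_j|\le\sup_jP(E_j)$. Testing the nonnegative measure $C-\dv F$ with $\varphi_j$ bounds its mass on the compact set by $C|D|+\|F\|_\infty\sup_jP(E_j)$. This proves the first assertion. For the second, normalize $q(0)=0$ and apply Theorem \ref{clt}(ii) to $q(u)$.
\end{proof}

\section{Convergence of the Viscous Approximations}

Along with \eqref{visc}, we consider for fixed $\lambda>0$ and $b\in L^\infty(\Omega)$ the stationary problem
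\begin{equation}\label{stat}
u^\ve+\lambda\big(\dv f(u^\ve)-\ve\Delta u^\ve\big)=b,\qquad u^\ve-g\in H^1_0(\Omega).
\end{equation}
In the evolution case we put $N=n+1$, $D=Q$, and $A(v)=(v,f(v))$. In the stationary case we put $N=n$, $D=\Omega$, and $A=f$. In both cases $g\in H^1(D)\cap L^\infty(D)$. Gradients without a subscript are taken in all $N$ variables.

Existence, the maximum principle, and $L^1$ comparison for these problems use only test functions in $H^1_0(\Omega)$, and so hold on any bounded open set. Let $M$ bound the data, so that $|u^\ve|\le M$, and let $L>0$ bound $|f'|$ on $[-M,M]$. Testing with $u^\ve-g$ gives
\begin{equation}\label{energy}
\ve\int_D|\nabla_xu^\ve|^2\le C\qquad\text{for }0<\ve\le1.
\end{equation}
Here the convective term is handled by noting that $(u^\ve-g)\dv f(u^\ve)$ differs by at most $C|\nabla g|$ from the divergence of the $H^1_0$ field $\int_g^{u^\ve}(s-g)f'(s)\,ds$.

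The distributions $\dv\Phi(u^\ve,k)-\ve\Delta_x(u^\ve-k)^+$ are bounded above by a constant, and hence are locally bounded as measures. By \eqref{energy}, $\ve\Delta_x(u^\ve-k)^+\to0$ in $H^{-1}(D)$. Theorem \ref{compact} therefore shows that, \emph{if $A$ is nondegenerate, every sequence $\ve\to0$ has a subsequence along which $u^\ve$ converges in $L^1(D)$.}

\subsection{The boundary condition}
The condition of \cite{BLN} on the side $\nu$ reads
\begin{equation}\label{bln}
\operatorname{sgn}(u_\nu-g_\nu)\,\big(f(u_\nu)-f(k)\big)\cdot\nu\le0\qquad\text{for all $k$ between $g_\nu$ and $u_\nu$.}
\end{equation}

\begin{lemma}\label{layer}
Suppose that $u^\ve\to u$ in $L^1(D)$ along a sequence $\ve\to0$.
\begin{enumerate}
\item[\rm(i)] For every $k\in\R$, the zero extensions of $\Phi(u,g\vee k)$ and $\Phi(g\wedge k,u)$ have divergence at most $C(1+|\nabla g|)1_D$ in $\R^n$ {\rm(}in $(0,T)\times\R^n$ in the evolution case{\rm)}. The constant does not depend on $k$.
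\item[\rm(ii)] Let $\Gamma$ be a $C^1$ hypersurface of $\R^n$ {\rm(}its product with $(0,T)$ in the evolution case{\rm)}. Extend $u$ and $g$ outside $D$ by the same function, and suppose that both have traces on both sides of $\Gamma$ almost everywhere. Then \eqref{bln} holds on both sides at $\HH^{N-1}$-a.e.\ point of $\Gamma\setminus D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the symmetry $u\mapsto-u$, it suffices to treat $\Phi(u,G)$ with $G=g\vee k$. There are three steps.

\smallskip
1. Let $\eta$ be smooth and convex, with $\eta=0$ on $(-\infty,0]$ and $\eta'\le1$. Put
\[
V=\eta(u^\ve-G),\qquad q=\int_G^{u^\ve}\eta'(s-G)A'(s)\,ds.
\]
Since $G\ge g$, the functions $V$, $q$, and $\eta'(u^\ve-G)$ lie in $H^1_0(\Omega)$ for a.e.\ time. We extend them by zero. The spatial part of $q$ has modulus at most $LV$. Also, $\dv q$ differs from $\eta'(u^\ve-G)\dv A(u^\ve)$ by at most $C|\nabla G|$, with $C$ independent of $\eta$, because $\int\eta''\le1$.

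Test the equation with $\eta'(u^\ve-G)\psi$, where $\psi\ge0$ is Lipschitz and compactly supported (in $(0,T)\times\R^n$ in the evolution case). Using $\nabla_xu^\ve\cdot\nabla_x(u^\ve-G)\ge-|\nabla_xG|^2$, we get
\begin{equation}\label{basic}
\int\big(q\cdot\nabla\psi-\ve\nabla_xV\cdot\nabla_x\psi\big)\ge-C\int_D(1+|\nabla g|)\psi-\ve\int_D\big(C_\eta|\nabla g|^2\psi+|\nabla g||\nabla\psi|\big).
\end{equation}
Letting $\ve\to0$ and then $\eta(s)\to s^+$ proves (i).

\smallskip
2. Along a subsequence, $\ve|\nabla_xu^\ve|^21_D$ converges weakly to a finite measure $e$. By \eqref{dens}, for balls centered at a.e.\ point of $\Gamma\setminus D$,
\begin{equation}\label{typical}
e(B_r)=O(r^{N-1}),\qquad\int_{D\cap B_r}(1+|\nabla g|)+\HH^{N-1}(\Gamma\cap D\cap B_r)=o(r^{N-1}).
\end{equation}
Fix such a point at which the traces exist, and fix a side $\nu$. Choose spatial coordinates centered there with $\nu=e_n$, so that $\Gamma$ is locally the graph $x_n=\gamma(x')$ and $\kappa_r:=\sup_{B_r}|\nabla\gamma|\to0$. Take $r$ so small that $\kappa_r\le1$, and put
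\[
d=x_n-\gamma(x'),\qquad\Lambda=2L,\qquad w=e^{-\Lambda d/\ve}.
\]
Use $\psi=\varphi\,(1-w)^+$ in \eqref{basic}, where $\varphi\in C_c^1(B_r;[0,1])$. The terms on the left in which the derivative falls on $w$ are bounded above by
\[
\int_{\{d>0\}}\varphi w\Big(\frac{\Lambda^2}{\ve}V-\Lambda\partial_nV+\Lambda\kappa_r|\nabla_xV|\Big).
\]
An integration by parts in $x_n$ shows that the first two terms together equal $\Lambda\int_{\{d=0\}}\varphi V+O(\ve)$, the integral being taken in the tangential variables. Since $V$ is an $H^1$ limit of functions with compact support in $\Omega$, its trace vanishes a.e.\ on $\Gamma\setminus D$. This surface integral is thus at most $C\HH^{N-1}(\Gamma\cap D\cap B_r)$. For the third term, use the Cauchy--Schwarz inequality and $\int_{\{d>0\}}\varphi^2w^2\le C\ve r^{N-1}$. Its upper limit as $\ve\to0$ is at most $C\kappa_r\big(r^{N-1}e(B_r)\big)^{1/2}$.

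\smallskip
3. The last integral in \eqref{basic}, multiplied by $\ve$, tends to zero, since $\ve\|\nabla\psi\|_{L^2}=O(\sqrt\ve)$. Let $\ve\to0$ and then $\eta(s)\to s^+$. By Step 2 and \eqref{typical},
\[
\int_{\{d>0\}}\Phi(u,G)\cdot\nabla\varphi\ge-o(r^{N-1}),
\]
uniformly in $\varphi$. We have used that $\Phi(u,G)=0$ outside $D$. Rescaling a fixed $\varphi$ and letting $r\to0$ gives $\Phi(u_\nu,g_\nu\vee k)\cdot\nu\le0$. This holds a.e.\ for all rational $k$, hence for all $k$. Together with its symmetric counterpart, it is \eqref{bln}.
\end{proof}

\subsection{Identification of the limit}
Assume \eqref{star} and write $S=\partial\Omega\setminus\Omega^0$. The set $\partial Q\setminus Q^0$ consists of $[0,T]\times S$ and $\{0,T\}\times\Omega$, so Theorem \ref{clt} applies to $Q$.

The set $(0,T)\times S_{\rm u}$ is purely unrectifiable. Indeed, a $C^1$ hypersurface of $\R^{n+1}$ is locally either a graph over the $x$ variables or a graph in a spatial direction. In the first case we use $|S_{\rm u}|=0$, and in the second we apply Fubini's theorem to the time slices.

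\begin{definition}
Assume \eqref{star}, and let $A(v)=(v,f(v))$ be nondegenerate. A function $u\in L^\infty(Q)$ is an entropy solution with data $(u_0,g)$ if it satisfies \eqref{ent} in $Q$ with $\mu_u=0$, its trace on $\{0\}\times\Omega$ is $u_0$, and the traces of $\tilde u$ and $\tilde g$ satisfy \eqref{bln} on both sides of $(0,T)\times S_{\rm r}$ almost everywhere.
\end{definition}

These traces exist by Lemmas \ref{trace} and \ref{extend} and Theorem \ref{clt}(iii). On a side where $\Omega$ has density zero, both traces vanish and the condition is empty.

\begin{theorem}\label{wp}
Assume \eqref{star}, and let $(v,f(v))$ be nondegenerate. For $u_0\in L^\infty(\Omega)$ and $g\in H^1(Q)\cap L^\infty(Q)$, there is exactly one entropy solution $u$, and $u^\ve\to u$ in $L^1(Q)$. If $w$ is the entropy solution with data $(w_0,\hat g)$, then for a.e.\ $t$,
\begin{equation}\label{contr}
\int_\Omega(u-w)^+(t)\le\int_\Omega(u_0-w_0)^++L\sum_\pm\int_0^t\!\!\int_{S_{\rm r}}(g_{\pm\nu}-\hat g_{\pm\nu})^+\,d\HH^{n-1}ds,
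\end{equation}
where $L$ bounds $|f'|$ on an interval containing the values of $u$ and $w$.
\end{theorem}

\begin{proof}
Let $u,w$ be entropy solutions and put $F=\Phi(\tilde u,\tilde w)$. By \eqref{kato}, $\dv F\le0$ in $Q$. By Lemma \ref{extend} and Theorem \ref{clt}, $\dv F$ is a finite measure concentrated on $Q\cup(\partial Q\setminus Q^0)$. Its boundary part is given by Proposition \ref{flux}.

Consider one side $\nu$ of $(0,T)\times S_{\rm r}$, at a point where $u_\nu>w_\nu$. Let $k$ and $\hat k$ be the points of $[w_\nu,u_\nu]$ nearest to $g_\nu$ and $\hat g_\nu$. Condition \eqref{bln} gives
\[
\big(f(u_\nu)-f(k)\big)\cdot\nu\le0,\qquad\big(f(k\wedge\hat k)-f(w_\nu)\big)\cdot\nu\le0.
\]
Adding these inequalities yields
\begin{equation}\label{sign}
\Phi(u_\nu,w_\nu)\cdot\nu\le L(g_\nu-\hat g_\nu)^+,
\end{equation}
which is also true when $u_\nu\le w_\nu$. Testing $\dv F$ with functions of $t$ now proves \eqref{contr}, and with it uniqueness.

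Any subsequential limit $u$ of $u^\ve$ satisfies \eqref{ent} with $\mu_u=0$, and satisfies \eqref{bln} by Lemma \ref{layer}(ii). It also satisfies
\[
\int_Q\Phi(u,k)\cdot\nabla\varphi+\int_\Omega(u_0-k)^+\varphi(0,\cdot)\ge0\qquad\text{for }0\le\varphi\in C_c^1([0,T)\times\Omega),
\]
together with the symmetric inequality. By blow-up, its initial trace $u_+$ obeys $|u_+-k|\le|u_0-k|$ a.e.\ for all rational $k$, so that $u_+=u_0$. Hence $u$ is the entropy solution, and the whole family converges.
\end{proof}

\subsection{Convergence under the spatial condition}
Condition \eqref{nd} is weaker than the nondegeneracy of $(v,f(v))$; the flux $f(v)=(v,v^2)$ is an example. For time-independent boundary data, it still suffices.

\begin{theorem}\label{conv}
Let $f$ satisfy \eqref{nd}. Assume one of the following:
\begin{enumerate}
\item[\rm(a)] $\Omega$ satisfies \eqref{star}, and $g\in H^1(\Omega)\cap L^\infty(\Omega)$;
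\item[\rm(b)] $\partial\Omega$ has $\sigma$-finite $\HH^{n-1}$ measure, and $g\in H^1(\R^n)\cap L^\infty(\R^n)$.
\end{enumerate}
Then, for every $u_0\in L^\infty(\Omega)$, the solutions of \eqref{visc} converge in $C([0,T];L^1(\Omega))$ as $\ve\to0$.
\end{theorem}

\begin{proof}
We first treat \eqref{stat} and then pass to semigroups.

\smallskip
1. Let $u$ and $w$ be two subsequential limits of the solutions of \eqref{stat}. Both are entropy solutions of $u+\lambda\dv f(u)=b$ in $\Omega$. Doubling the variables \cite{Cr} gives
\begin{equation}\label{skato}
\lambda\dv\Phi(u,w)\le-(u-w)^+\qquad\text{in }\Omega.
\end{equation}
In case (a), extend $u,w,g$ by zero. As before, $u$ and $w$ are quasi-solutions, and $\dv\Phi(u,w)$ is a finite measure concentrated on $\Omega\cup S$.

In case (b), extend $u$ and $w$ by $g$. We have the identity
\[
\Phi(u,k)=\Phi(u,g\vee k)+\Phi(g\wedge k,u)+\Phi(g,k)-\Phi(g,u).
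\]
By Lemma \ref{layer}(i) and the chain rule, the first three terms on the right have divergence at most $C(1+|\nabla g|)$. The same lemma, with $k$ large, shows that $\dv\Phi(g,u)$ is a measure. Together with the symmetric argument, this proves \eqref{ent} in $\R^n$ for $u$, and likewise for $w$. So both are quasi-solutions, and by \eqref{kato}, $\dv\Phi(u,w)$ is a finite measure supported in $\overline\Omega$.

In either case, the boundary part of $\dv\Phi(u,w)$ is carried by countably many subsets of $\partial\Omega$ of finite $\HH^{n-1}$ measure. It is nonpositive on each of them, by Proposition \ref{flux}, Lemma \ref{layer}(ii), and \eqref{sign} with $\hat g=g$. The divergence of a compactly supported field has total mass zero, so \eqref{skato} gives $u\le w$. By symmetry $u=w$. Thus the solutions $J^\ve_\lambda b$ of \eqref{stat} converge in $L^1(\Omega)$ to a limit $J_\lambda b$.

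\smallskip
2. Let $\mathcal C=\{b\in L^1(\Omega):|b|\le M\}$. The maps $J^\ve_\lambda:\mathcal C\to\mathcal C$ are the resolvents of an accretive operator whose domain is dense in $\mathcal C$ and whose semigroup solves \eqref{visc}. Accretivity passes to the limit, so the $J_\lambda$ are the resolvents of the accretive graph
\[
\mathcal B=\big\{\big(J_\lambda b,(b-J_\lambda b)/\lambda\big):\ b\in\mathcal C,\ \lambda>0\big\}.
\]
Its domain is dense in $\mathcal C$. Indeed, as $\lambda\to0$ the equation shows that $J_\lambda b\to b$ weakly-star, while the entropy inequality gives $\int J_\lambda b\,(J_\lambda b-b)\varphi\le C_\varphi\lambda$ for $0\le\varphi\in C_c^1(\Omega)$. Together these imply strong convergence.

For accretive operators that satisfy the range condition and whose domains have the same closure, convergence of the resolvents implies convergence of the semigroups, uniformly on bounded time intervals \cite{BrP}. The theorem follows.
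\end{proof}

\section{Failure of Convergence for Degenerate Fluxes}

\subsection{The common setting of the counterexamples}
Problem \eqref{visc} keeps its form under orthogonal changes of $x$, dilations of $(t,x)$, and affine changes of $u$. We may therefore take $T=1$ and $f(0)=0$, and identify any chosen interval of values of $u$ with $[0,1]$.

Write $x=(x_1,x_2,x'')$, the variable $x''$ being absent if $n=2$. In the $(x_1,x_2)$ plane, \emph{horizontal} means parallel to $e_1$ and \emph{vertical} means parallel to $e_2$. For a compact null set $K\subset(-1,1)^2$, let
\begin{equation}\label{domain}
\Omega=(-3,3)^n\setminus\big(K\times[-1,1]^{n-2}\big),\qquad u_0=1.
\end{equation}
Fix a smooth function $g$ with values in $[0,1]$, equal to $0$ on $[-2,2]^n$ and to $1$ near the boundary of $(-3,3)^n$. Then $0\le u^\ve\le1$, and \eqref{energy} holds with a constant independent of $K$. In $(-2,2)^n$, the function $u^\ve(t)$ is an $H^1$ limit of smooth functions that vanish near $K\times[-1,1]^{n-2}$.

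Our aim is to find $K$ and sequences $\ve_j,\ve_j'\to0$ such that
\begin{equation}\label{goal}
\|1-u^{\ve_j}\|_{L^1(Q)}\to0,\qquad\liminf_{j\to\infty}\|1-u^{\ve'_j}\|_{L^1(Q)}>0.
\end{equation}
Since $u^\ve\le1$, this excludes weak convergence as well. The set $K$ will be a decreasing intersection of finite unions of disjoint closed rectangles, so $\Omega$ will be connected.

A \emph{profile} is a function $y\in C^\infty(\R^2;[0,1])$ such that $1-y$ has compact support in $(-1,1)^2$. Its \emph{defect} is
\[
\mathcal E_\ve(y):=|\{y<1\}|+\|\partial_1f_1(y)+\partial_2f_2(y)-\ve\Delta y\|_{L^1(\R^2)}.
\]

\begin{lemma}\label{facts}
Let $0<\ve\le1$.
\begin{enumerate}
\item[\rm(i)] If a profile $y$ vanishes near $K$, then $\|1-u^\ve\|_{L^1(Q)}\le C\mathcal E_\ve(y)$, with $C$ independent of $K$ and $\ve$.
\item[\rm(ii)] Let $\eta$ be smooth and convex on $[0,1]$, with $\eta(0)=0$ and $0\le\eta'\le1$, and put $q_\eta(v)=\int_0^v\eta'f'$. Then
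\[
\partial_t\eta(u^\ve)+\dv q_\eta(u^\ve)-\ve\Delta\eta(u^\ve)\le0\qquad\text{in }(0,1)\times(-2,2)^n.
\]
The mass of this measure on $(0,1)\times[-1,1]^n$ is bounded independently of $K$, $\ve$, and $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n=2$, (i) is the $L^1$ comparison between $y$ and $u^\ve$. If $n\ge3$, take a smooth function $\omega(x'')$ with values in $[0,1]$, equal to $0$ near $[-1,1]^{n-2}$ and to $1$ outside $(-2,2)^{n-2}$. The function $Y=y\vee\omega$ satisfies $Y-g\in H^1_0(\Omega)$. By Kato's inequality,
\[
\dv f(Y)-\ve\Delta Y\le|\dv f(y)-\ve\Delta y|+C1_{\{y<1\}}.
\]
Comparison bounds $\int(Y-u^\ve)^+$ by $C\mathcal E_\ve(y)$, and (i) follows.

For (ii), if $\eta'(0)=0$, test the equation with $\eta'(u^\ve)\varphi$, where $\varphi\ge0$. The general case follows by approximating $\eta$ by such functions. Testing the inequality with a fixed spatial cutoff gives the mass bound.
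\end{proof}

\subsection{Transparent fences}
Let $\T=\R/\mathbb Z$, and denote the points of $\R\times\T$ by $(s,X)$. An open subset of $\R\times\T$ is a \emph{fence} if it meets every line $\R\times\{X\}$. By compactness, a fence contains finitely many closed segments $\{s_l\}\times I_l$, with distinct $s_l$, such that the interiors of the $I_l$ cover $\T$.

\begin{lemma}\label{heat}
For every $\tau>0$ there is a smooth function $h:\R\times\T\to[0,1]$, supported in $[-1,2]\times\T$, such that $h=1$ on a fence and $\|\partial_sh-\partial_X^2h\|_{L^1}\le\tau$.
\end{lemma}

\begin{proof}
Write $X\in(0,1]$ as $\sum_{k\ge1}d_k2^{-k}$, with $d_k\in\{0,1\}$ and infinitely many $d_k$ equal to one. Put $\sigma(X)=\sum_kd_k4^{-k}$. Let $\mu$ be the image of Lebesgue measure under $X\mapsto(\sigma(X),X)$. Let $U$ be the convolution of $\mu$ with the periodic heat kernel, extended by zero for $s\le0$. Then $U$ is lower semicontinuous and $\int_\T U(s,\cdot)\le1$.

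Suppose that $d_k(X)=1$. The points $X'$ that share the first $k-1$ digits of $X$ and have $d_k(X')=0$ form a set of measure $2^{-k}$. On this set,
\[
\tfrac23\,4^{-k}\le\sigma(X)-\sigma(X')\le\tfrac43\,4^{-k},\qquad|X-X'|\le2^{1-k}.
\]
These points therefore contribute at least a fixed positive amount to $U(\sigma(X),X)$. The sets for different $k$ are disjoint, so $U(\sigma(X),X)=\infty$ for every $X$.

It follows that $\{\tau U>4,\ s<1\}$ is a fence. By compactness, the same is true for a sufficiently fine mollification $\bar U$, which vanishes for $s\le-1$. Choose a smooth, concave, nondecreasing function $\Theta$ on $[0,\infty)$ with $0\le\Theta(v)\le v$ and $\Theta=1$ on $[2,\infty)$. The function $H=\Theta(\tau\bar U/2)$ satisfies $(\partial_s-\partial_X^2)H\ge0$ and $\int_\T H(s,\cdot)\le\tau/2$. Hence $(\partial_s-\partial_X^2)H$ has mass at most $\tau/2$ on $\{s<2\}$. Take $h=\chi(s)H$, where $\chi$ decreases smoothly from $1$ to $0$ on $[1,2]$.
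\end{proof}

\begin{lemma}\label{stair}
Suppose that $f_1'>0$ on $[0,1]$. For every $\tau>0$ there is a smooth function $Y:\R\times\T\to[0,1]$ such that $Y=1$ for large $|s|$, $Y=0$ on a fence, and $\|\partial_sf_1(Y)-\partial_X^2Y\|_{L^1}\le\tau$.
\end{lemma}

\begin{proof}
Take $h$ from Lemma \ref{heat} with parameter $\tau'$. Let $\delta=1/m$ and $Y_0=1$. Suppose that $Y_i\ge v:=1-i\delta$, with equality on a fence. Choose finitely many distinct $s_l$ and cutoffs $\chi_l\in C^\infty(\T;[0,1])$ such that $\{s_l\}\times\supp\chi_l$ lies in this fence, the interiors of the sets $\{\chi_l=1\}$ cover $\T$, and $\sum_l\int\chi_l\le2$. With $c=f_1'(v)$ and $1/\lambda$ a large integer, put
\[
h_\lambda=\sum_l\chi_l(X)\,h\Big(\frac{s-s_l}{c\lambda^2},\frac X\lambda\Big),\qquad Y_{i+1}=Y_i-\delta h_\lambda.
\]
For small $\lambda$, the summands have disjoint supports inside the fence, and $Y_{i+1}=v-\delta$ on a new fence. The terms containing derivatives of $\chi_l$ have $L^1$ norm $O(\lambda)$. Hence, for small $\lambda$,
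\[
\|(c\partial_s-\partial_X^2)h_\lambda\|_{L^1}\le3c\tau',\qquad\|\partial_sh_\lambda\|_{L^1}\le3\|\partial_sh\|_{L^1}.
\]
Since $|f_1'(Y_{i+1})-c|\le C\delta$ on $\supp h_\lambda$, this step adds at most $C\delta\tau'+C\delta^2\|\partial_sh\|_{L^1}$ to the norm in the statement. Take $Y=Y_m$, choosing first $\tau'$ small and then $m$ large.
\end{proof}

\subsection{A counterexample with boundary of finite measure}

\begin{theorem}\label{degenerate}
Suppose that $\xi\cdot f$, for some $\xi\ne0$, is constant on an interval on which $f$ is not constant. Then there are a bounded connected open set $\Omega$ with $\HH^{n-1}(\partial\Omega)<\infty$, a constant $u_0$, and $g\in C^\infty(\R^n)$ such that the solutions of \eqref{visc} have no weak limit as $\ve\to0$.
\end{theorem}

\begin{proof}
After normalization, $f_2=0$ and $0<f_1'\le L$ on $[0,1]$. We construct $K$ and then verify \eqref{goal}.

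\smallskip
1. We define inductively sets $Z_j=\bigcup_I\{s_I\}\times I$, where finitely many closed intervals $I$ tile $[0,\frac12]$ and the $s_I$ are distinct. Each $Z_j$ is given a neighborhood $V_j\Subset(-1,1)^2$ made of open rectangles with disjoint closures. We take $V_j$ so thin that $\overline V_j\times[-1,1]^{n-2}$ is covered by $Cd_j^{1-n}$ cubes of side $d_j\le2^{-j}$, with $C$ independent of $j$. Start from $Z_0=\{0\}\times[0,\frac12]$.

Given $Z_j$ and $V_j$, let $r_j\le r_{j-1}/2$ be a positive number, to be fixed in Step 2 in terms of $Z_j$. Take $Y$ from Lemma \ref{stair}, and cutoffs $\chi_I$ that equal one near $I$ and are supported close to $I$. Set
\[
y=1-\sum_I\chi_I(x_2)\,(1-Y)\Big(\frac{x_1-s_I}{\sqrt\lambda},\frac{x_2}\lambda\Big),\qquad\ve=\lambda^{3/2}.
\]
For small $\lambda$, this is a profile and $1-y$ is supported in $V_j$. The term $\ve\partial_1^2y$ and the terms containing derivatives of $\chi_I$ have $L^1$ norm $O(\lambda)$. Therefore
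\[
\limsup_{\lambda\to0}\mathcal E_\ve(y)\le\tau+C_Y\sum_I|\{0<\chi_I<1\}|.
\]
Choosing $\tau$, the cutoffs, and $\lambda$ in this order, we obtain $y_j$ and $\ve_j\le2^{-j}$ with $\mathcal E_{\ve_j}(y_j)\le2^{-j}$.

If $\lambda$ is small enough, each horizontal line with $x_2\in I$ meets the interior of $\{y_j=0\}$ at distance less than $r_j$ from $(s_I,x_2)$. After subdividing the intervals $I$, we can choose $Z_{j+1}$ among such points, and then choose $\overline V_{j+1}$ inside the interior of $\{y_j=0\}$.

Let $K=\bigcap_j\overline V_j$. Then $\HH^{n-1}(\partial\Omega)<\infty$, and Lemma \ref{facts}(i) gives the first half of \eqref{goal}. Every point of $Z_j$ is joined to $K$ by a horizontal segment of length at most $2r_j$. Integrating along these segments and using \eqref{energy}, we obtain
\begin{equation}\label{smalltrace}
\int_0^1\!\!\int_{Z_j\times[-1,1]^{n-2}}u^\ve\,d\HH^{n-1}dt\le C(r_j/\ve)^{1/2}.
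\end{equation}

\smallskip
2. Fix a smooth function $\varphi(t,x_1,x'')\ge0$ with compact support in $(0,1)\times(-2,2)\times(-1,1)^{n-2}$, independent of $x_1$ for $|x_1|\le1$, and with $\int\varphi(t,0,x'')\,dt\,dx''=1$. For the intervals of $Z_j$, choose cutoffs $c_I(x_2)\in[0,1]$ supported in the interior of $I$, with $\sum_I\int c_I\ge\frac14$. Apply Lemma \ref{facts}(ii), with $\eta(v)=v$, to the test function
\[
\psi=\sum_I\varphi\,c_I\,\big(1-e^{-L(x_1-s_I)/\ve}\big)^+.
\]
This gives $0\le\int\big(u^\ve\partial_t\psi+f(u^\ve)\cdot\nabla_x\psi-\ve\nabla_xu^\ve\cdot\nabla_x\psi\big)$.

Consider the terms in which the exponential is differentiated. Since $f_1(u^\ve)\le Lu^\ve$, an integration by parts as in Lemma \ref{layer} bounds them by $O(\ve)$ plus a constant times the left side of \eqref{smalltrace}. The other viscous terms are at most $C_j\sqrt\ve$, where $C_j$ depends only on the $c_I$. The remaining terms contain no derivative of $c_I$, because $f_2=0$. Replacing $u^\ve$ by $1$ in them costs at most $C\|1-u^\ve\|_{L^1}$ and leaves $-f_1(1)\sum_I\int c_I+O(\ve)$. Altogether,
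\[
\tfrac14f_1(1)\le C\|1-u^\ve\|_{L^1(Q)}+C_j\sqrt\ve+C(r_j/\ve)^{1/2}.
\]
Choose $\ve'_j\le2^{-j}$ with $C_j(\ve_j')^{1/2}\le2^{-j}$, and then $r_j\le4^{-j}\ve_j'$. This gives the second half of \eqref{goal}.
\end{proof}

\begin{corollary}\label{analytic}
Let $f$ be real-analytic and nonconstant. The solutions of \eqref{visc} converge for every bounded open set satisfying \eqref{star}, every $u_0\in L^\infty(\Omega)$, and every $g\in H^1(\Omega)\cap L^\infty(\Omega)$ if and only if $f(\R)$ lies in no affine hyperplane.
\end{corollary}

\begin{proof}
Each function $\xi\cdot f'$ either vanishes identically or has isolated zeros. Apply Theorems \ref{conv} and \ref{degenerate}.
\end{proof}

\section{Failure of Convergence for Every Nonconstant Flux}

In this section we show that no nonlinearity of the flux guarantees convergence once the boundary is slightly larger than in Theorem \ref{conv}. A \emph{gauge} is an increasing continuous function $\mathfrak h$ with $\mathfrak h(0)=0$, and $\HH^{\mathfrak h}$ is the associated Hausdorff measure.

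\begin{theorem}\label{every}
Let $f\in C^3(\R;\R^n)$ be nonconstant, $n\ge2$, and let $\mathfrak h$ be a gauge with $\mathfrak h(r)=o(r^{n-1})$ as $r\to0$. Then there are a bounded connected open set $\Omega$ with $\HH^{\mathfrak h}(\partial\Omega)=0$, a constant $u_0$, and $g\in C^\infty(\R^n)$ such that the solutions of \eqref{visc} have no weak limit as $\ve\to0$.
\end{theorem}

Choose coordinates and an interval on which $f_1'>0$. If $f_2'/f_1'$ is constant there, Theorem \ref{degenerate} applies. Otherwise the direction of $(f_1',f_2')$ has nonzero derivative at some point. After an orthogonal change in the $(x_1,x_2)$ plane, we may then assume that, on $[0,1]$,
\begin{equation}\label{turn}
f_1'>0,\qquad p:=f_2'/f_1'\ \text{ satisfies }\ p(0)=0\ \text{ and }\ p'>0.
\end{equation}

We keep the setting \eqref{domain}. Fix $0\le\vartheta\in C_c^\infty((-1,1)^{n-2})$ with integral one (take $\vartheta=1$ if $n=2$). For $V\subset(-1,1)^2$, put
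\[
m_\ve(V):=\int_0^1\!\!\int_{V\times(-1,1)^{n-2}}u^\ve\,\vartheta(x'')\,dx\,dt\ \le\ |V|.
\]
The next lemma places, in any open set, an obstacle that is transparent at one viscosity and opaque at much smaller ones.

\begin{lemma}\label{screen}
Assume \eqref{turn}. Let $W\subset(-1,1)^2$ be nonempty and open, let $Z\subset W$ be compact, and let $0<a<1$. There are a compact set $W'$ with $Z\subset W'\subset W$ and $|W\setminus W'|\le a$, and a finite union $Z'\subset W$ of vertical segments, with the following properties.
\begin{enumerate}
\item[\rm(i)] There are $0<\ve_*\le a$ and a profile $y$ that vanishes near $Z'$ with $\mathcal E_{\ve_*}(y)\le a$.
\item[\rm(ii)] Each point of $W'$ is joined to $Z'$ by a horizontal segment of length at most $a$.
\item[\rm(iii)] For every open set $V$ with $Z'\subset V\subset W$, there is $C_V\ge1$ such that, for all $K$ and all $\ve\in(0,1]$,
\[
m_\ve(W)\le a+C_V\big(m_\ve(V)+\ve\big).
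\]
\end{enumerate}
\end{lemma}

\begin{proof}
The proof has five steps.

\smallskip
1. \emph{Parameters and layers.} Choose $\chi\in C_c^\infty(W;[0,1])$ such that $W'=\{\chi=1\}$ is nonempty, contains $Z$, and satisfies $|W\setminus W'|\le a/2$. Let $W''\subset W$ be a compact neighborhood of $\supp\chi$.

Let $\tau\in(0,1)$ be small, and take $h$ from Lemma \ref{heat}. Fix $\alpha>0$ with $\alpha^2\|\partial_s^2h\|_{L^1}\le\tau$. Let $Z_*$ be a finite union of segments $\{s_l\}\times I_l$ in the interior of $\{h=1\}$ such that the interiors of the $I_l$ cover $\T$, and lift $Z_*$ periodically to $\R^2$. By the Lebesgue number lemma, there is $\kappa_0>0$ such that every graph $X=\gamma(s)$, $s\in\R$, with Lipschitz constant at most $\kappa_0$ meets $Z_*$.

Next let $\theta>0$ be small, depending on all the previous choices, and put
\[
\kappa=p(\theta)/2,\qquad\rho=\theta\sqrt\tau.
\]
We require that $\kappa\le\min\{1,\alpha\kappa_0\}$, that $2\rho\le a$, and that $W''$ contain the $5\rho$-neighborhood of $\supp\chi$. Further smallness conditions, first on $\tau$ and then on $\theta$, appear below. Constants $C$ and $c$ depend only on $f$, $n$, and $\vartheta$.

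A \emph{$\kappa$-curve} is a graph $x_2=\gamma(x_1)$, $x_1\in\R$, with Lipschitz constant at most $\kappa$. Let $S_0\subset W$ be a finite union of disjoint vertical segments that lies in $\rho\mathbb Z\times\R$ and contains $W''\cap(\rho\mathbb Z\times\R)$. Its total length $\ell$ satisfies $\ell\le C/\rho$.

\smallskip
2. \emph{Venetian blinds.} Let $\delta=(1-\theta)/m$ and $v_i=1-i\delta$, so that $v_m=\theta$. For $i=1,\dots,m$ we construct a finite union $S_i$ of disjoint segments of slope $p(v_i)\ge2\kappa$.

The coordinate $\xi=x_2-\kappa x_1$ is nonincreasing along $\kappa$-curves. Each segment of $S_{i-1}$ is a graph $x_1=\sigma(\xi)$ with $\sigma$ affine and $0\le\sigma'<1/(p(v_i)-\kappa)$. Divide its range of $\xi$ into short intervals $[\xi_l,\xi_{l+1}]$, and replace the piece over each interval by the graph of
\[
\sigma_l(\xi)=\sigma(\xi_l)+\frac{\xi-\xi_l}{p(v_i)-\kappa}.
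\]
A $\kappa$-curve that meets the old piece is at that point in the triangle $\{\xi\le\xi_{l+1},\ \sigma(\xi)\le x_1\le\sigma_l(\xi)\}$. Along the curve, $\xi$ does not increase and $x_1-\sigma(\xi)$ increases. So the curve must leave the triangle through the new segment.

For a fine subdivision, the new segments are disjoint and arbitrarily close to $S_{i-1}$. Their total extent in $\xi$ is still $\ell$. Their total length is therefore at most $C\ell/\kappa$, and their total extent in $x_2$ is at most $2\ell$.

After constructing $S_i$, choose $z_i\in C_c^\infty(W;[0,1])$ equal to one near $S_i$ and supported in thin rectangles around its segments. Taking a product of a longitudinal and a transverse cutoff in each rectangle, we can arrange that
\[
\|\nabla z_i\|_{L^1}\le C\ell/\kappa,\qquad\|\partial_1z_i+p(v_i)\partial_2z_i\|_{L^1}\le\delta,\qquad|\supp z_i|\le\delta.
\]
We then place $S_{i+1}$ and $\supp z_{i+1}$ in the interior of $\{z_i=1\}$.

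The profile $z=1-\delta\sum_iz_i$ equals $\theta$ near $S_m$. Where $\nabla z_i\ne0$, we have $|z-v_i|\le\delta$ and $\nabla z=-\delta\nabla z_i$. Hence, for $m$ large,
\begin{equation}\label{blinds}
|\{z<1\}|+\|\partial_1f_1(z)+\partial_2f_2(z)\|_{L^1}\le C\delta(1+\ell/\kappa)\le a/4.
\end{equation}

Finally, cut $S_m$ into short pieces. Replace a piece whose extent in $x_2$ is $d$ by the vertical segment of length $2d$ with the same midpoint. Since $p(\theta)=2\kappa$, a $\kappa$-curve that meets the piece also meets this segment. We obtain disjoint vertical segments $\{s_I\}\times I$, of total length at most $4\ell$, in the interior of $\{z=\theta\}$.

\smallskip
3. \emph{Transparency.} Choose cutoffs $\chi_I$ equal to one near $I$, with $\sum_I\int\chi_I\le5\ell$, such that the sets $\{s_I\}\times\supp\chi_I$ are still disjoint and lie in the interior of $\{z=\theta\}$. With $c_0=f_1'(0)$, put
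\[
h_\lambda=\sum_I\chi_I(x_2)\,h\Big(\frac{\alpha(x_1-s_I)}\lambda,\frac{x_2}\lambda\Big),\qquad y=z-\theta h_\lambda,\qquad\ve_*=c_0\alpha\lambda.
\]
For small $\lambda$, $y$ is a profile. The operator $c_0\partial_1-\ve_*\Delta$ maps each summand of $h_\lambda$ to
\[
\frac{c_0\alpha}\lambda\,\chi_I\,\big(\partial_sh-\partial_X^2h-\alpha^2\partial_s^2h\big)+O(1),
\]
supported in a set of area $O(\lambda)$. Consequently,
\[
\limsup_{\lambda\to0}\|(c_0\partial_1-\ve_*\Delta)h_\lambda\|_{L^1}\le10c_0\ell\tau,\qquad\limsup_{\lambda\to0}\|\nabla h_\lambda\|_{L^1}\le C_\tau\ell.
\]
On $\supp h_\lambda$ we have $(f_1'(y),f_2'(y))=(c_0,0)+O(\theta)$. Also $\ve_*\|\Delta z\|_{L^1}\to0$. Using \eqref{blinds} and $\ell\theta\le C/\sqrt\tau$, we find
\[
\limsup_{\lambda\to0}\mathcal E_{\ve_*}(y)\le\frac a4+C\ell\theta\tau+C_\tau\ell\theta^2\le\frac a4+C\sqrt\tau+C'_\tau\theta.
\]
This is less than $a$ if $\tau$ and then $\theta$ are small.

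Let $Z'$ be the union, over all $I$, of those segments of the rescaled copy of $Z_*$ at $s_I$ whose $x_2$-range lies in the interior of $\{\chi_I=1\}$. Then $y$ vanishes near $Z'$, and (i) holds for small $\lambda$.

In the variables of $h$, a $\kappa$-curve has Lipschitz constant at most $\kappa/\alpha\le\kappa_0$. So, for small $\lambda$, a $\kappa$-curve that meets $\{s_I\}\times I$ meets $Z'$ within distance $O(\lambda)$. With the subdivisions in Step 2 taken fine enough, we conclude:
\begin{equation}\label{block}
\begin{gathered}
\text{a $\kappa$-curve that meets $S_0$ at abscissa $s$}\\
\text{meets $Z'$ at an abscissa in $(s-\rho/4,\,s+\rho/4)$.}
\end{gathered}
\end{equation}
Applied to horizontal lines, this proves (ii).

\smallskip
4. \emph{A test function.} Take an open set $V_1$ with $Z'\subset V_1\Subset V$. For $x\in\R^2\setminus V_1$, let $\zeta(x)$ be the largest $b\in[0,2\rho]$ such that some $\kappa$-curve through $x$ avoids $V_1$ over $[x_1-b,x_1]$. Put $\zeta=0$ on $V_1$. By the Arzel\`a--Ascoli theorem, $\zeta$ is well defined and upper semicontinuous.

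By \eqref{block}, $\zeta\le3\rho/2$ near $\supp\chi$. Let $e=(1,b')$ with $|b'|\le\kappa$. Prolonging curves gives $\zeta(x+te)\ge\zeta(x)+t$ for $x$ near $\supp\chi$ and $0\le t\le\rho/2$, provided that the segment $[x,x+te]$ avoids $V_1$. After a fine mollification, we obtain a smooth function, still denoted by $\zeta$, such that
\begin{equation}\label{zeta}
0\le\zeta\le2\rho,\qquad\partial_1\zeta+b'\partial_2\zeta\ge1\quad\text{on }\supp\chi\setminus V\ \text{ for all }|b'|\le\kappa.
\end{equation}

\smallskip
5. \emph{Opacity.} By \eqref{turn}, there is $\theta'\ge c\theta$ with $0\le p\le\kappa$ on $[0,\theta']$. Let $\beta$ be smooth and concave, with $\beta(0)=0$, $\beta'=1$ on $[0,\theta'/2]$, and $\beta'=0$ on $[\theta',1]$. Then $\beta(v)\ge c\theta v$ on $[0,1]$. The flux $q_\beta(v)=\int_0^v\beta'f'$ satisfies $|q_\beta|\le C\theta$ and, by \eqref{zeta},
\[
q_\beta(u^\ve)\cdot\nabla\zeta\ge c\theta u^\ve-C_V1_Vu^\ve\qquad\text{where }\chi\ne0.
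\]
Both $v$ and $v-\beta(v)$ are admissible in Lemma \ref{facts}(ii). Hence $\partial_t\beta(u^\ve)+\dv q_\beta(u^\ve)-\ve\Delta\beta(u^\ve)$ has total variation at most $C$ on $(0,1)\times[-1,1]^n$. Testing it with $\chi\zeta\vartheta$, which is bounded by $C\rho$, gives
\[
\int q_\beta(u^\ve)\cdot\nabla(\chi\zeta\vartheta)\le C\rho+C_V\ve.
\]
It follows that
\[
c\theta\int\chi\vartheta u^\ve\le C\rho+C_\chi\rho\theta+C_V\big(m_\ve(V)+\ve\big).
\]
Dividing by $c\theta$ and enlarging $C_V$, we arrive at
\[
m_\ve(W)\le\frac a2+C\sqrt\tau+C_\chi\rho+C_V\big(m_\ve(V)+\ve\big).
\]
This is (iii), once $\tau$ and then $\theta$ are small enough.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{every}}]
We may assume \eqref{turn}. Put $V_0=(-1,1)^2$, $Z_0=\emptyset$, $D_0=1$, and $a_{-1}=1$. Given $Z_j\subset V_j$ and $D_j$, choose first $\ve_j'>0$ and then $a_j>0$ with
\[
(j+1)D_j\ve_j'\le2^{-j},\qquad a_j\le a_{j-1}/2,\qquad D_ja_j\le2^{-j-1}(\ve_j')^{1/2}.
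\]
Apply Lemma \ref{screen} to $(V_j,Z_j,a_j)$. It provides a compact set $W_j'$, a union of segments $Z_{j+1}$, a viscosity $\ve_j\le a_j$, and a profile $y_j$.

Let $V_{j+1}\supset Z_{j+1}$ be a finite union of open rectangles whose closures are disjoint and lie in $V_j$ and in the interior of $\{y_j=0\}$. If the rectangles have a small width $d$, then $\overline V_{j+1}\times[-1,1]^{n-2}$ is covered by $C_jd^{1-n}$ sets of diameter $d$, with $C_j$ independent of $d$. We take $d\le2^{-j}$ so small that $C_jd^{1-n}\mathfrak h(d)\le2^{-j}$. Finally put $D_{j+1}=D_jC_{V_{j+1}}$.

Let $K=\bigcap_j\overline V_j$. Then $\HH^{\mathfrak h}(\partial\Omega)=0$, and $|K|=0$ because $|V_{j+1}|\le\mathcal E_{\ve_j}(y_j)\le a_j$. Each $y_j$ vanishes near $K$, so $u^{\ve_j}\to1$ in $L^1(Q)$ by Lemma \ref{facts}(i).

Since $Z_{i+1}\subset W'_{i+1}$ for all $i$, repeated use of Lemma \ref{screen}(ii) joins each point of $W_j'$ to $K$ by a horizontal segment of length at most $2a_j$. Integrating along these segments and using \eqref{energy}, we get
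\[
m_\ve(V_j)\le a_j+Ca_j\int_Q|\partial_1u^\ve|\le Ca_j\ve^{-1/2}.
\]
Iterating Lemma \ref{screen}(iii) with $\ve=\ve_j'$ therefore gives
\[
m_{\ve'_j}(V_0)\le\sum_{i<j}D_ia_i+jD_j\ve_j'+D_j\,m_{\ve_j'}(V_j)\le1+C2^{-j}.
\]
For the constant function $1$, the corresponding integral is $|V_0|=4$. This proves \eqref{goal}.
\end{proof}

\section{Removable Cracks and Further Remarks}

Let $K$ be a compact subset of a bounded open set $U\subset\R^n$. We call $K$ \emph{removable} if every bounded function that satisfies the entropy inequalities in $(0,T)\times(U\setminus K)$ also satisfies them in $(0,T)\times U$. The following statement has the same form as David's theorem for bounded analytic functions \cite{Da}.

\begin{corollary}
Let $(v,f(v))$ be nondegenerate and $\HH^{n-1}(K)<\infty$. Then $K$ is removable if and only if it is purely unrectifiable.
\end{corollary}

\begin{proof}
Suppose that $K$ is purely unrectifiable, and let $u$ satisfy the entropy inequalities off $K$. Choose a smooth open set $U'$ with $K\subset U'\Subset U$. By Lemma \ref{extend}, the zero extension of $u$ from $(0,T)\times(U'\setminus K)$ is a quasi-solution. Proposition \ref{flux}, with one of the two functions constant, shows that $\dv\Phi(u,k)$ and $\dv\Phi(k,u)$ vanish on $(0,T)\times K$. So $K$ is removable.

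Conversely, suppose that $K$ is removable. Take a ball $B\Supset U$ and apply Theorem \ref{wp} in $B\setminus K$, with $u_0=1$ and a smooth $g$ equal to $0$ near $K$ and to $1$ near $\partial B$. The solution is also an entropy solution in $B$, and so equals $1$ by uniqueness. If $\HH^{n-1}(K_{\rm r})>0$, then \eqref{bln} on the two sides gives a unit vector $\nu$ with $(f(1)-f(k))\cdot\nu=0$ for all $k\in[0,1]$. This contradicts nondegeneracy.
\end{proof}

\begin{remark}
The results above leave the following questions open.
\begin{enumerate}
\item[\rm(i)] For a flux that is not analytic, $\xi\cdot f'$ may vanish on a nowhere dense set of positive measure. Such a flux need not be covered by Theorem {\rm\ref{conv}} or by Theorem {\rm\ref{degenerate}}. Does convergence then hold under \eqref{star}?
\item[\rm(ii)] Theorem {\rm\ref{every}} rules out weaker hypotheses of the form $\HH^{\mathfrak h}(\partial\Omega)=0$, but not hypotheses on the thickness of the boundary. Does the vanishing viscosity limit exist on every bounded simply connected planar domain?
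\end{enumerate}
\end{remark}

\end{document}
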